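# A short proof of the Baur–Bolthausen theorem on exit laws of random walks in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a random walk on $\mathbb Z^d$, $d\ge3$, in an i.i.d. environment whose law is reflection invariant and which is a small perturbation of simple random walk. Baur and Bolthausen proved that its exit law from a large ball is close in total variation to that of a homogeneous walk. We give a short proof from textbook tools. It also improves the exceptional probability from $\exp(-(\log L)^2)$ to $\exp(-L^\alpha)$.

## 1. Introduction

Let $d\ge3$. The environment $\omega=(\omega_x)_{x\in\mathbb Z^d}$ is an i.i.d. family of probability vectors on $\{\pm e_1,\dots,\pm e_d\}$ with common law $\mu$. We write $\mathbb P,\mathbb E$ for probability and expectation over $\omega$. Given $\omega$, the walk $X$ steps from $x$ to $x+e$ with probability $\omega_x(e)$. Let $p_o\equiv 1/(2d)$ and $0<\varepsilon<1/(2d)$. The assumptions are:

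- **A0($\varepsilon$):** almost surely $|\omega_0(e)-1/(2d)|\le\varepsilon$ for all $e$.
- **A1:** $\mu$ is invariant under reflection in each coordinate hyperplane.

Put $B(x,R)=\{y\in\mathbb Z^d:|y-x|\le R\}$ and $B_R=B(0,R)$. For a finite set $V$, let $\tau_V$ be the exit time from $V$, and let $\Pi_V(x,\cdot)$ be the law of $X_{\tau_V}$ given $\omega$ and $X_0=x$. Let $\pi^p_V$ be the same kernel for the homogeneous walk with step law $p$. We abbreviate $\Pi_L=\Pi_{B_L}$ and $\pi^p_L=\pi^p_{B_L}$.

**Theorem 1.** *There are $\varepsilon_0,\alpha>0$, depending only on $d$, such that the following holds under A1 and A0($\varepsilon$) with $\varepsilon\le\varepsilon_0$. Put $b(L)=\exp(-\max\{L^\alpha,(\log L)^2\})$.*

*(a) The limits*
$$2p_\infty(\pm e_i)=\lim_{L\to\infty}\sum_z\mathbb E[\Pi_L(0,z)]\,z_i^2/|z|^2$$
*exist, and $p_\infty\to p_o$ as $\varepsilon\to0$, uniformly in $\mu$.*

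*(b) For every $\delta>0$ there is $\varepsilon_\delta>0$ such that, if $\varepsilon\le\varepsilon_\delta$, then for all $L>0$*
$$\mathbb P\Big(\max_{x\in B_{L/5}}\|(\Pi_L-\pi_L^{p_\infty})(x,\cdot)\|_1>\delta\Big)\le b(L).$$

*(c) Fix a smooth probability density $\varphi$ with compact support in $(1,2)$, and let $\Sigma_m(y,\cdot)=\int\varphi(t)\,\pi^{p_\infty}_{B(y,mt)}(y,\cdot)\,dt$. For every $\delta>0$ there are $L_\delta,m_\delta$ such that, for $L\ge L_\delta$ and $m\ge m_\delta$,*
$$\mathbb P\Big(\max_{x\in B_{L/5}}\|(\Pi_L-\pi_L^{p_\infty})\Sigma_m(x,\cdot)\|_1>\delta\Big)\le b(L).$$

### Previous results

With $\exp(-(\log L)^2)$ in place of $b(L)$, parts (a), (b) and (c) are Proposition 1.1, Theorem 1.1 and Theorem 1.2 of Baur and Bolthausen [BB]. Their 90-page paper contains the only proof under A1 that I know of. It extends the treatment of isotropic laws by Bolthausen and Zeitouni [BZ], as revised by Baur [Ba].

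Under isotropy, Bricmont and Kupiainen [BK] had proved an invariance principle, and Sznitman and Zeitouni [SZ] proved one for diffusions. Building on [SZ], Fehrman [F] obtained convergence rates for smoothed exit laws of isotropic diffusions.

### What is new

The main contribution is the proof, and the stretched exponential bound is a by-product. The proof needs no perturbation series, levels of badness, modified environments, strong approximation or local limit theorem. It uses no result from the papers above. Section 5 also recovers the remaining main results of [BB], transience and the local estimates.

The argument has three parts.

1. **Concentration implies homogenization.** If exit laws concentrate at scale $L^{0.96}$, then with overwhelming probability a ball of radius $L$ contains only a few small defects. An explicit superharmonic function shows that the walk misses them, so nothing needs to be known about their interior.
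2. **Homogenization implies concentration.** Homogenization on a range of scales gives hitting and Hölder estimates. These show that a site $y$ has influence at most roughly $|y|^{2-d}L^{-1}$ on an exit probability at scale $L$. For $d\ge3$, the squared influences sum to a negative power of $L$.
3. **Total variation is treated once, after the induction.** We evaluate an $\omega$-harmonic function along the *homogeneous* walk. The error is then bounded by a sum of local random variables with deterministic weights.

Several ideas are borrowed. Exit laws with a randomized radius come from [BZ], and a scale-dependent comparison covariance is used in [BB]. The use of transience to avoid sparse bad regions appears in [BK, SZ, BZ]. Deducing regularity from homogenization goes back to Avellaneda and Lin [AvL]. Bounding fluctuations by single-site influences is the method of Naddaf–Spencer and Gloria–Otto [GO]. Armstrong and Lin [ArL] combined the last two ideas for equations without drift. Sznitman [S] used single-site martingale estimates for ballistic walks in weak disorder.

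## 2. Tools

Constants $c,C>0$ depend only on $d$ unless indicated. "Large" means above a threshold depending only on $d$. Matrices carry the operator norm. We write $\partial V$ for the outer boundary of $V\subset\mathbb Z^d$, and $\bar V=V\cup\partial V$. A function $u:\mathbb Z^d\to\mathbb R$ is *$\omega$-harmonic in $V$* if $u(x)=\sum_e\omega_x(e)u(x+e)$ for all $x\in V$.

For a symmetric matrix $a$ with eigenvalues in $[1/(2d),1]$, let $\Delta_a=\sum a_{ij}\partial_i\partial_j$. For $h:\mathbb R^d\to\mathbb R$, let $\|h\|_L$ be the $C^{2,1/2}$ norm of $h(L\,\cdot)$ on $\{|x|\le3\}$. We use four standard facts.

**(F1) Interior estimates.** If $\Delta_ah=0$ and $|h|\le1$ in a Euclidean ball of radius $R$, then $|\nabla^kh|\le C_kR^{-k}$ at its centre [GT, Theorem 2.10]. If $u$ is harmonic for simple random walk in $B_R$ and $|u|\le1$, then $|u(x)-u(y)|\le C|x-y|/R$ on $B_{R/2}$ [LL, Theorem 6.3.8].

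**(F2) Schauder theory.** Let $t\in[L/2,L]$ and $f\in C^{2,1/2}(\mathbb R^d)$. There is $h\in C^{2,1/2}(\mathbb R^d)$ with $\Delta_ah=0$ on $\{|x|\le t\}$, $h=f$ on $\{|x|=t\}$, and $\|h\|_L\le C\|f\|_L$ [GT, Theorems 6.6 and 6.14, Lemma 6.37]. In particular, for $L\ge1$, we have $|h-f|\le C\|f\|_L/L$ on $\partial B_t$.

**(F3) Burkholder's inequality.** Let $F$ be a bounded function of finitely many $\omega_y$, and let $F^{(y)}$ be its value after $\omega_y$ is independently resampled. For $q\ge2$,
$$\|F-\mathbb EF\|_{L^q}^2\le C_q\sum_y\|F-F^{(y)}\|_{L^q}^2 .$$
This follows from the square function inequality [Bu] and Minkowski's inequality, because the Doob martingale differences of $F$ are conditional expectations of the variables $F-F^{(y)}$.

**(F4) Bounded differences** [M]. If changing $\omega_y$ always changes $F$ by at most $c_y$, then $\mathbb P(F-\mathbb EF>t)\le\exp(-2t^2/\sum c_y^2)$ for $t>0$.

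For a symmetric step law $p$, write $pu(x)=\sum_ep(e)u(x+e)$. Since $|X_n|^2-n$ is a martingale for the $p$-walk, its mean exit time from $V\subset B_R$ is at most $(R+1)^2$. Hence, for every $u$,
$$|\pi^p_Vu-u|\le (R+1)^2\max_V|pu-u|. \tag{1}$$
Taking $u=\Pi_Vf$ with $|f|\le1$ gives
$$\|(\Pi_V-\pi_V^p)(x,\cdot)\|_1\le (R+1)^2\max_{y\in V}\|\omega_y-p\|_1. \tag{2}$$

Fix the exponents
$$\beta=\frac d2-\frac58,\qquad \gamma=\frac78,\qquad\kappa=\frac1{1000}.$$
Then $2\beta+2\gamma=d+\frac12$. Since $d\ge3$, we also have $\frac78\le\beta<d-2$.

**Lemma 2 (barrier).** *There is $\eta\in(0,1/d]$ with the following property. Let $x\ne0$, let $Z$ be a random vector, and put $\sigma^2=E|Z|^2$. If*
$$|Z|\le\eta|x|,\qquad |x|\,|EZ|\le\eta\sigma^2,\qquad |EZZ^T-\sigma^2I/d|\le\eta\sigma^2,$$
*then $E|x+Z|^{-\beta}\le|x|^{-\beta}$.*

*Proof.* The Laplacian of $|x|^{-\beta}$ is $-\beta(d-2-\beta)|x|^{-\beta-2}$. By Taylor's formula,
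$$E|x+Z|^{-\beta}-|x|^{-\beta}\le\sigma^2|x|^{-\beta-2}\Big(C\eta-\frac{\beta(d-2-\beta)}{2d}\Big).$$
Take $\eta$ small. ∎

**Lemma 3 (few defects).** *Let $L$ be large. Suppose that for each $x\in B_{2L}$, the event "$x$ is marked" depends only on $\omega$ in $B(x,\rho)$ and has probability at most $L^{-d-1}$. Then, with probability at least $1-\exp(-2L^\kappa)$, the marked sites are covered by at most $L^\kappa$ balls of radius $2\rho$ centred in $B_{2L}$.*

*Proof.* Take as centres a maximal set of marked sites at mutual distances greater than $2\rho$. By independence, the probability that there are $k=\lceil L^\kappa\rceil$ such sites is at most $(|B_{2L}|L^{-d-1})^k\le e^{-2k}$. ∎

### Regular balls

Let $R\ge A\ge8$. Call a function bounded by $1$ a *model function* if it is harmonic for simple random walk in $B_R$, or if it solves some equation $\Delta_ah=0$ in $\{|x|<R/2\}$. By (F1), its oscillation on $\bar B_{R/A}$ is at most $C/A$. Fix $A=A(d)$ so large that this bound is at most $A^{-\gamma}$.

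Call $B(x,R)$ *regular* if every $u$ that is $\omega$-harmonic in it satisfies
$$\operatorname{osc}_{\bar B(x,R/A)}u\le A^{-\gamma}\operatorname{osc}_{\bar B(x,R)}u .$$
This event depends only on $\omega$ in $B(x,R)$. Normalizing $u$ to have oscillation $2$ gives the following criterion.

**(R)** The ball $B_R$ is regular if every $u$ that is $\omega$-harmonic in $B_R$, with $|u|\le1$, is within $A^{-\gamma}/2$ of a model function on $B_{R/4}$.

Suppose that $s\ge A$ and that $B(x,A^j)$ is regular for every integer $j$ with $s\le A^j\le S$. If $u$ is $\omega$-harmonic in $B(x,S)$ and $|u|\le1$, iteration gives
$$\operatorname{osc}_{B(x,s)}u\le C(s/S)^\gamma. \tag{3}$$
This bound also holds, trivially, when $0<S<s$.

## 3. The induction

Define the exit kernel with randomized radius, and its mean normalized covariance, by
$$Q_R(x,\cdot)=\frac1R\int_R^{2R}\Pi_{B(x,t)}(x,\cdot)\,dt,\qquad
a_R=\frac{\mathbb E\sum_zQ_R(0,z)\,zz^T}{\mathbb E\sum_zQ_R(0,z)\,|z|^2}.$$
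By A1, the law $\mathbb EQ_R(0,\cdot)$ is centred and $a_R$ is diagonal. This is our only use of A1. Clearly $\operatorname{tr}a_R=1$.

We prove the following statements for all real $R\ge A$.

- **(H1)** $|a_R-I/d|\le\eta/2$.
- **(H2)** $\mathbb P(B_R\text{ is not regular})\le\exp(-R^\kappa)$.
- **(H3)** For each $f:\mathbb Z^d\to[-1,1]$, we have $\mathbb P\big(|Q_Rf(0)-\mathbb EQ_Rf(0)|>R^{-1/8}\big)\le R^{-2d}$.

**In Sections 3.1–3.3 we assume that $L$ is large and that (H1)–(H3) hold for $A\le R\le L/2$.** Write
$$K=L^\kappa,\qquad \ell=\ell(L)=L/K^{40}=L^{0.96}.$$
Note that $\ell^{-1/8}=K^{-120}$.

### 3.1. Homogenization for smooth functions

Let $\mathcal G_L$ be the event that
$$|\Pi_Vh(x)-h(x)|\le K^{-14}\|h\|_L \tag{4}$$
for all $V\subset B_{2L}$, all $x\in V$, and all $h\in C^{2,1/2}_{\rm loc}(\mathbb R^d)$ with $\Delta_{a_\ell}h=0$ at the points of $V$. Let $\mathcal G_L(y)$ be the same event with the origin moved to $y$.

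**Proposition 4.** $\mathbb P(\mathcal G_L)\ge1-e^{-2K}$.

*Proof.* For a site $y$, let $Z$ be the displacement of one $Q_\ell$-step from $y$, so that $\ell\le|Z|\le3\ell$. Apply (H3) to the functions $z_i/(3\ell)$ and $z_iz_j/(3\ell)^2$ on $B_{3\ell}$. Outside an event of probability at most $C\ell^{-2d}\le L^{-d-1}$, we get
$$|EZ|\le CK^{-120}\ell,\qquad \big|EZZ^T-a_\ell E|Z|^2\big|\le CK^{-120}\ell^2. \tag{5}$$
Here $E$ is expectation with $\omega$ fixed.

Condition (5) depends only on $\omega$ in $B(y,2\ell)$. By Lemma 3, with probability at least $1-e^{-2K}$ it holds at all sites of $B_{2L}$ outside a set
$$\mathcal D=\bigcup_{i=1}^kB(z_i,3\ell/\eta),\qquad k\le K,\quad z_i\in B_{2L}.$$
Fix such an $\omega$, and fix $V,h$ as in (4) with $\|h\|_L\le1$. Put
$$\Psi(y)=\sum_{i=1}^k\Big(\frac{3\ell}{\eta|y-z_i|}\Big)^\beta,$$
so that $\Psi\ge1$ on $\mathcal D$. For $y\in V\setminus\mathcal D$, condition (5) gives
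$$|Q_\ell h(y)-h(y)|\le CK^{-100},\qquad E|y+Z|^2\ge|y|^2+\ell^2/2,\qquad Q_\ell\Psi(y)\le\Psi(y). \tag{6}$$
The first inequality is Taylor's formula, with remainder $C(\ell/L)^{5/2}$. The second holds because $L|EZ|\le CK^{-80}\ell^2$. The third follows from this same bound, (H1) and Lemma 2.

*Starting points far from the defects.* Let $s=L/K^{16}=K^{24}\ell$, and suppose $x\in V$ satisfies $|x-z_i|>s$ for all $i$. Then $\Psi(x)\le CK^{1-24\beta}\le CK^{-20}$.

Realize the $Q_\ell$-chain from $x$ as $Y_n=X_{T_n}$, where $T_0=0$ and the $T_n$ are successive exit times from balls with independent uniform radii in $[\ell,2\ell]$. Let $N$ be the first $n$ such that $T_n\ge\tau_V$ or $Y_n\in\mathcal D$. For $n<N$ we have $Y_n\in V\setminus\mathcal D$, so optional stopping and (6) give
$$EN\le CL^2/\ell^2=CK^{80},\qquad |Eh(Y_N)-h(x)|\le CK^{-20},\qquad P(Y_N\in\mathcal D)\le CK^{-20}.$$
If $Y_N\notin\mathcal D$, then $T_{N-1}<\tau_V\le T_N$, and hence $|Y_N-X_{\tau_V}|\le6\ell$. It follows that $|\Pi_Vh(x)-h(x)|\le CK^{-20}$.

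*Other starting points.* First run the walk until it leaves $V\cap\bigcup_iB(z_i,s)$. As there are at most $K$ balls, its displacement is at most $K(2s+1)$, and $h$ changes by at most $CK^{-15}$. The walk is then either outside $V$ or at a point covered by the first case. The total error is at most $CK^{-15}\le K^{-14}$. ∎

Apply (4) to the functions $z_i$ and $z_iz_j-(a_\ell)_{ij}|z|^2$. On $\mathcal G_L$, for every $t\le2L$, a vector $Z$ with law $\Pi_t(0,\cdot)$ satisfies
$$|EZ|\le CK^{-14}L,\qquad\big|EZZ^T-a_\ell E|Z|^2\big|\le CK^{-14}L^2. \tag{7}$$
Average over $t\in[R,2R]$ and over $\omega$. The complement of $\mathcal G_L$ contributes at most $CL^2e^{-2K}$, so
$$|a_R-a_\ell|\le CL^{-14\kappa}\qquad\text{for }L/2\le R\le L. \tag{8}$$

**Lemma 5 (hitting a point).** *Let $r$ be large and $y\in B_{2L}$. Suppose that $\mathcal G_{\eta|x-y|/2}(x)$ occurs for all $x\in B_{2L}\setminus B(y,r)$. Then the walk from any $x\ne y$ hits $y$ before leaving $B_{2L}$ with probability at most $(r/|x-y|)^\beta$.*

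*Proof.* Observe the walk as a chain $Y$ that moves from $x$ to the exit point of $B(x,R)$, where $R=\eta|x-y|/2\le L$. Stop the chain when it enters $B(y,r)$ or leaves $B_{2L}$. By (7) at scale $R$ and (H1), each step satisfies the conditions of Lemma 2 with $x-y$ in place of $x$.

Thus $|Y_n-y|^{-\beta}$ is a supermartingale, and the chain enters $B(y,r)$ with probability at most $(r/|x-y|)^\beta$. The walk cannot visit $y$ during any of these steps, since $R+1<|x-y|$. ∎

### 3.2. Regularity

**Proposition 6.** *With probability at least $1-e^{-K}$, the following holds. For every $u$ that is $\omega$-harmonic in $B_L$ with $|u|\le1$, there is $h$ with $\Delta_{a_\ell}h=0$ and $|h|\le1$ on $\{|x|\le L/2\}$, such that*
$$|u-h|\le K^{-1}\quad\text{on }B_{L/2}.$$
*In particular, by (R), (H2) holds at scale $L$.*

*Proof.* Put $s=L/K^4$ and $S=L/K^2$. Mark $x\in B_{2L}$ if some $B(x,A^j)$ with $s\le A^j\le S$ is not regular. By (H2), Lemma 3 applies with $\rho=S$. So with probability at least $1-2e^{-2K}$, the event $\mathcal G_L$ occurs and the marked sites lie in at most $K$ balls of radius $2S$.

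On this event, the radii $t$ for which $\partial B_t$ contains a marked site form a set of measure at most $K(4S+1)<L/4$. Choose $t\in[L/2,3L/4]$ outside that set.

Extend $u$ to $\mathbb R^d$ as a constant on unit cubes. Let $f$ be its convolution with a standard mollifier of radius $s/2$. Then $|f|\le1$ and $\|f\|_L\le C(L/s)^3=CK^{12}$. No site of $\partial B_t$ is marked, so (3) gives $|u-f|\le CK^{-7/4}$ there.

Let $h$ be given by (F2) with $a=a_\ell$. By the maximum principle, $|h|\le1$ on $\{|x|\le t\}$. Since $u=\Pi_tu$, (4) gives, on $B_t$,
$$|u-h|\le\max_{\partial B_t}|u-h|+|\Pi_th-h|\le C\big(K^{-7/4}+K^{12}/L+K^{-2}\big)\le K^{-1}.$$
∎

### 3.3. Concentration

**Proposition 7.** *(H3) holds at scale $L$.*

*Proof.* Fix $f$ with $|f|\le1$, and put $F=Q_Lf(0)$ and $r=L^{1/(10d)}$. Let $\mathcal E$ be the event that, for every $y\in B_{2L}$,

- the hypothesis of Lemma 5 holds, and
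- $B(y,A^j)$ is regular whenever $r\le A^j\le L/2$.

Our standing assumption at $L$ implies the one at each smaller large scale. So Proposition 4 applies at all scales in $[\eta r/2,L]$. With (H2), this gives $\mathbb P(\mathcal E^c)\le CL^{2d}\exp(-cr^\kappa)$, which decays faster than any power of $L$.

Let $\omega,\omega'\in\mathcal E$ differ only at $y\in B_{2L}$. For $t\in[L,2L]$, let $u,u'$ be the functions $\Pi_tf$ in the two environments, and put $w=u-u'$. If $t<|y|$, then $w=0$.

If $t>|y|$, then $w$ vanishes outside $B_t$ and is $\omega$-harmonic in $B_t\setminus\{y\}$. Hence
$$w(x)=w(y)v(x),$$
where $v(x)$ is the probability that the walk from $x$ hits $y$ before leaving $B_t$. Choose a site $z$ with $3r\le|z-y|\le4r$. By Lemma 5, $v(z)\le3^{-\beta}<1/2$. Applying (3) in both environments, with $s=4r$ and $S=(t-|y|)/4$, we get
$$|w(y)|\le2|w(y)-w(z)|\le2\operatorname{osc}_{B(y,4r)}u+2\operatorname{osc}_{B(y,4r)}u'\le C\Big(\frac r{t-|y|}\Big)^\gamma .$$
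Bound $v(0)$ by Lemma 5 and average over $t$. Since $\gamma<1$,
$$|F(\omega)-F(\omega')|\le c_y:=C\Big(\frac r{1+|y|}\Big)^\beta\Big(\frac rL\Big)^\gamma .$$
As $2\beta<d$ and $2\beta+2\gamma=d+\frac12$,
$$\sum_{y\in B_{2L}}c_y^2\le Cr^{d+1/2}L^{-1/2}\le CL^{-1/3}.$$

The resampled environment also has law $\mathbb P$. Therefore
$$\|F-F^{(y)}\|_{L^q}\le c_y+2\big(2\mathbb P(\mathcal E^c)\big)^{1/q}.$$
Take $q=50d$. Then (F3) gives $\|F-\mathbb EF\|_{L^q}\le CL^{-1/6}$, and Markov's inequality gives
$$\mathbb P(|F-\mathbb EF|>L^{-1/8})\le CL^{-50d/24}\le L^{-2d}.$$
∎

### 3.4. Closing the induction, and proof of Theorem 1(a)

Fix $L_0=L_0(d)$ so large that Sections 3.1–3.3 apply for $L>L_0$, and that the quantity $CL_0^{-14\kappa}$ below is at most $\eta/4$.

For simple random walk, $a_R=I/d$ and $Q_R$ is deterministic. By (2) and (R), we can therefore choose $\varepsilon_0$ so that, for $A\le R\le L_0$, the events in (H2) and (H3) have probability zero and $|a_R-I/d|\le\eta/4$.

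Let $L>L_0$, and suppose that (H1)–(H3) hold up to scale $L/2$. Propositions 6 and 7 give (H2) and (H3) at $L$. By (8),
$$|a_{L'}-a_{L'/2}|\le C(L')^{-14\kappa}\qquad\text{for }L_0<L'\le L.$$
Summing over $L'=L,L/2,L/4,\dots$ gives $|a_L-I/d|\le\eta/4+CL_0^{-14\kappa}\le\eta/2$, which is (H1).

By induction over dyadic ranges, (H1)–(H3) hold for all $R\ge A$. All the results above thus hold for every $L>L_0$.

Summing (8) over larger scales shows that $a_L$ converges to a diagonal matrix $a_\infty$ of trace one, with
$$|a_L-a_\infty|+|a_{\ell(L)}-a_\infty|\le CL^{-14\kappa}. \tag{9}$$
Since $|z|=L+O(1)$ on $\partial B_L$, (7) with $t=L$ shows that the limit in (a) exists and equals $(a_\infty)_{ii}$. Finally, (2) and (9) give
$$|a_\infty-I/d|\le CL^2\varepsilon+CL^{-14\kappa}\qquad\text{for every }L>L_0.$$
Hence $p_\infty\to p_o$ as $\varepsilon\to0$, uniformly in $\mu$. ∎

## 4. Total variation

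From now on $p=p_\infty$ and $\pi=\pi^p$. One step of the $p$-walk has covariance $a_\infty$, and $|a_\infty-I/d|\le\eta/2$. Almost surely,
$$\|\omega_y-p\|_1\le\varepsilon':=2d\varepsilon+\|p-p_o\|_1,$$
and $\varepsilon'\to0$ uniformly as $\varepsilon\to0$.

### 4.1. A sum of local errors

For $R\ge0$, define the error in the mean value property by
$$\xi(y,R)=\sup\big\{|\pi_{B(y,R/4)}u(y)-u(y)|:\ u\text{ is }\omega\text{-harmonic in }B(y,R),\ |u|\le1\big\}.$$
It lies in $[0,2]$ and depends only on $\omega$ in $B(y,R)$.

Let $R>L_0$, and let $h$ be as in Proposition 6 at scale $R$. By (F1), (9) and Taylor's formula, $|ph-h|\le CR^{-2-\kappa}$ on $B_{R/4}$. So (1) and Proposition 6 give
$$\mathbb P\big(\xi(y,R)>CR^{-\kappa}\big)\le\exp(-R^\kappa). \tag{10}$$
Combining this with (1) applied directly to $u$, we get, for all $R\ge0$,
$$\mathbb E\xi(y,R)\le\min\{C(R+2)^{-\kappa},\ (R+1)^2\varepsilon'\}. \tag{11}$$

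Fix $L$. For $y\in B_L$, put $D(y)=L-|y|$ and $\xi_y=\xi(y,D(y))$. Observe the $p$-walk as a chain that moves from $y$ to the exit point of $B(y,D(y)/4)$, until it leaves $B_L$. Its exit law is $\pi_L$. Let $g(x,y)$ be its expected number of visits to $y\in B_L$ when started at $x$. Note that $g$ is deterministic.

Let $|f|\le1$ and $u=\Pi_Lf$. Summing the increments of $u$ along the chain gives
$$\pi_Lf(x)-\Pi_Lf(x)=\sum_{y\in B_L}g(x,y)\big(\pi_{B(y,D(y)/4)}u(y)-u(y)\big). \tag{12}$$
The bracket is at most $\xi_y$ in absolute value.

**Lemma 8.** *For $x\in B_L$,*
$$\sum_{y\in B_L}g(x,y)(D(y)+2)^{-\kappa/2}\le C,\qquad g(x,y)\le C(1+|x-y|)^{-\beta}.$$

*Proof.* Let $W(y)=(L+2-|y|)^{-\kappa/2}$, so that $0<W\le1$ on $\bar B_L$. Let $Z$ be the displacement of one step of the chain from $y$. Let $\nu$ be a unit vector with $\nu\cdot y=|y|$, and put $\zeta=\nu\cdot Z/(D(y)+2)$.

Then $|\zeta|\le1/2$ and $E\zeta=0$. Optional stopping gives $E(\nu\cdot Z)^2=(\nu\cdot a_\infty\nu)E|Z|^2$. Since $|Z|\ge\max\{1,D(y)/4\}$, it follows that $E\zeta^2\ge c$. Using $|y+Z|\ge|y|+\nu\cdot Z$, we obtain
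$$EW(y+Z)\ge W(y)\,E(1-\zeta)^{-\kappa/2}\ge(1+c)W(y).$$
Summing along the chain gives $c\sum_yg(x,y)W(y)\le1$.

For the second bound, $g(x,y)$ is at most the expected number of visits of the $p$-walk to $y$. Lemma 2, applied to single steps, shows that this walk hits $y$ with probability at most $(\eta|x-y|)^{-\beta}$. With ellipticity, this also shows that the walk from $y$ never returns with probability at least $c$. The bound follows. ∎

**Lemma 9.** *There is $\alpha=\alpha(d)>0$ such that the following holds for large $L$, with $r=L^{1/(10d)}$. Let $\xi'_y\in[0,4]$, $y\in B_L$, be random variables. Assume that $\xi'_y=\xi_y$ if $D(y)>r$, and that $\xi'_y$ depends only on $\omega$ in $B(y,r)$ if $D(y)\le r$. Then, with probability at least $1-\exp(-L^\alpha)$,*
$$\max_{x\in B_{L/5}}\sum_yg(x,y)\xi'_y\le L^{-\alpha}+C\max_y\,(D(y)+2)^{\kappa/2}\,\mathbb E\xi'_y .$$

*Proof.* By (10) and Lemma 8, the sites with $D(y)>r$ contribute at most $Cr^{-\kappa/2}$, outside an event of probability $CL^d\exp(-r^\kappa)$.

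Fix $x\in B_{L/5}$, and let $F$ be the sum over the remaining sites. By Lemma 8, $\mathbb EF$ is at most the last term in the claimed bound. The same lemma shows that the weights $g(x,y)$ in $F$ are each at most $CL^{-7/8}$ and have sum at most $Cr$.

Changing $\omega_z$ changes $F$ by at most
$$c_z=4\sum_{y:\ |y-z|\le r,\ D(y)\le r}g(x,y),$$
and
$$\sum_zc_z^2\le\max_zc_z\cdot\sum_zc_z\le Cr^{2d+1}L^{-7/8}\le L^{-1/2}.$$
By (F4), $\mathbb P(F>\mathbb EF+L^{-1/8})\le\exp(-2L^{1/4})$. A union bound over $x$ proves the lemma, with $\alpha=\kappa/(30d)$. ∎

### 4.2. Proof of Theorem 1(b)

Use (12) and Lemma 9 with $\xi'_y=\xi_y$. For any $R_0\ge2$, apply the first bound of (11) where $D(y)>R_0$ and the second where $D(y)\le R_0$. For large $L$, with probability at least $1-\exp(-L^\alpha)$,
$$\max_{x\in B_{L/5}}\|(\Pi_L-\pi_L)(x,\cdot)\|_1\le L^{-\alpha}+CR_0^{-\kappa/2}+CR_0^3\varepsilon'.$$

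Choose $R_0$ so that the middle term is at most $\delta/3$. Choose a large $L_1$ so that $L^{-\alpha}\le\delta/3$ and $L^\alpha\ge(\log L)^2$ for $L\ge L_1$. Finally, choose $\varepsilon_\delta$ so that $CR_0^3\varepsilon'\le\delta/3$ and $(L_1+1)^2\varepsilon'\le\delta$.

This proves (b) for $L\ge L_1$. For $L<L_1$, the event in (b) has probability zero by (2). ∎

### 4.3. Proof of Theorem 1(c)

Here $\varepsilon$ may not depend on $\delta$. We control the sites near the boundary by the continuity of the test function instead.

Fix $R_0\ge2$ and $R_1>\max\{2R_0,L_0\}$, and let $L$ be so large that $L^{1/(10d)}\ge R_1$. Let $f$ be any $\lambda$-Lipschitz function with $|f|\le1$, and put $u=\Pi_Lf$.

If $D(y)>R_0$, put $\xi'_y=\xi_y$. If $D(y)\le R_0$, put $V=B_L\cap B(y,R_1)$ and
$$\xi'_y=4\max_{z\in B(y,R_0)}\Pi_V\big(z,\mathbb Z^d\setminus B(y,R_1)\big).$$
A walk that leaves $V$ at a point of $B(y,R_1)$ leaves $B_L$ at that point. Hence $|u(z)-f(y)|\le\lambda R_1+\xi'_y/2$ for $z\in B(y,R_0)$. So the bracket in (12) is at most $2\lambda R_1+\xi'_y$ in absolute value.

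To bound $\mathbb E\xi'_y$ when $D(y)\le R_0$, let $\nu=y/|y|$ and $a=a_{\ell(R_1)}$, and define
$$h(w)=\frac{|w-y|^2}{R_1^2}+\frac{s(w)(2-s(w))}{\nu\cdot a\nu},\qquad s(w)=\frac{\nu\cdot(y-w)}{R_1}.$$
Then $\Delta_ah=0$ and $\|h(y+\cdot)\|_{R_1}\le C$. On $\bar V$ we have $-2R_0/R_1\le s\le2$. Therefore
$$h\ge\mathbf 1_{\{|w-y|>R_1\}}-CR_0/R_1\ \text{ on }\bar V,\qquad h\le CR_0/R_1\ \text{ on }B(y,R_0).$$
On $\mathcal G_{R_1}(y)$, (4) now gives $\xi'_y\le C(R_0/R_1+R_1^{-14\kappa})$. By Proposition 4, $\mathbb E\xi'_y\le CR_0R_1^{-14\kappa}$.

Combine (11), (12) and Lemmas 8 and 9. With probability at least $1-\exp(-L^\alpha)$, simultaneously for all such $f$ and all $x\in B_{L/5}$,
$$|(\Pi_L-\pi_L)f(x)|\le L^{-\alpha}+C\big(R_0^{-\kappa/2}+R_0^2R_1^{-14\kappa}+\lambda R_0R_1\big).$$
Choose $R_0$, then $R_1$, then $\lambda$, and then $L_\delta$, so that for $L\ge L_\delta$ the right side is at most $\delta$ and $L^\alpha\ge(\log L)^2$.

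Part (c) follows by taking $f=\Sigma_mf_0$ with $|f_0|\le1$. By the next lemma and translation invariance, all these functions are $\lambda$-Lipschitz once $m$ is large enough. ∎

**Lemma 10.** *For $e=e_i$, we have $\|\Sigma_m(0,\cdot)-\Sigma_m(e,\cdot)\|_1\to0$ as $m\to\infty$.*

*Proof.* In continuous time the coordinates of the $p$-walk are independent, so walks from $0$ and $e$ can be coupled to meet almost surely. At a cost $o(1)$, we may therefore start both walks at $0$. It remains to compare their exit laws from $B(0,t)$ and $B(e,t)$, with $t$ random.

Fix $n\ge1$. Up to an $L^1$ error $O_\varphi(n/m)$, the density of $t$ is a mixture of uniform densities on intervals $[s,s+n]$ with $s\ge m$. So it suffices to show that
$$\Big\|\frac1n\int_s^{s+n}\big(\pi_{B(0,t)}-\pi_{B(e,t)}\big)(0,\cdot)\,dt\Big\|_1\le\frac4n+o(1)\qquad(s\to\infty).$$

All these balls contain $B_{s-1}$. By the strong Markov property, we may replace the starting point by an arbitrary $w\in\partial B_{s-1}$. Put $\nu=w/|w|$. The projection $\nu\cdot X$ has centred bounded steps of variance at least $1/(2d)$. So there is $N=N(n,d)$ such that, with probability at least $1-1/n$, it rises by $n+1$ within $N$ steps. In that case the walk leaves $B(0,t)$ within $N$ steps, for every $t\le s+n$.

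For $z\in B(w,N)$ we have $|z-e|=|z|-e\cdot\nu+O(N/s)$. Hence, for $t$ outside a set of measure $O(N^{d+1}/s)$, the balls $B(0,t)$ and $B(e,t-e\cdot\nu)$ have the same intersection with $B(w,N)$. Their exit laws from $w$ then differ by at most $2/n$. Shifting $t$ by $e\cdot\nu$ changes the average by at most another $2/n$. ∎

This completes the proof of Theorem 1.

## 5. Transience and local estimates

The next statement contains Corollary 1.1 and Theorem 1.3 of [BB]. There, the local estimates require $t\ge L/(\log L)^C$, and the relative error is $O((\log L)^{-5/2})$.

**Corollary 11.** *Assume A1 and A0($\varepsilon_0$).*

*(i) The walk is transient for almost every $\omega$.*

*(ii) Let $L>L_0$. On $\mathcal G_L$, for all $\theta\in(0,1)$, $x\in B_{\theta L}$, $z\in\partial B_L$ and $t\ge L^{1-\kappa/d}$, the set $U=B(z,t)$ satisfies*
$$\Pi_L(x,U)=\pi_L(x,U)\big(1+O_\theta(L^{-\kappa})\big),\qquad \Pi_L(x,U)\le C_\theta\,\pi^{p_o}_L(x,U).$$

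*Proof.* (i) By Proposition 4 and Borel–Cantelli, there is almost surely a large $r$ such that $\mathcal G_{\eta|x|/2}(x)$ occurs for all $|x|>r$. Apply Lemma 5 with $y=0$ and let $L\to\infty$. The walk from such an $x$ hits $0$ with probability less than one. Since it is irreducible, it is transient.

(ii) We may assume $t\le3L$. We may also assume that $L$ is large in terms of $\theta$, since for bounded $L$ all exit probabilities are bounded below.

Let $H$ be the harmonic measure of $\Delta_{a_\ell}$ on $\{|w|=L\}$, seen from $x$. Its density with respect to normalized surface measure lies between $c_\theta$ and $C_\theta$. This is the classical bound for the Poisson kernel of an ellipsoid, obtained by comparison with interior and exterior tangent balls. Thus $M:=H(\{|w-z|\le t\})$ is comparable to $(t/L)^{d-1}$, which is at least $1/K$.

Choose smooth functions $0\le f_-\le\mathbf 1_{\{|w-z|\le t\}}\le f_+\le1$ that agree outside $\{\,||w-z|-t|\le L/K^3\}$ and satisfy $\|f_\pm\|_L\le CK^9$. That set meets the sphere in a zone of height at most $CL/K^3$. Hence $\int f_\pm\,dH=M+O_\theta(K^{-3})$.

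By (F2) and (4), $\Pi_Lf_\pm(x)=\int f_\pm\,dH+O(K^{-5})$. The same holds for $\pi_Lf_\pm(x)$, by (F2), (1), (9) and Taylor's formula. So both $\Pi_L(x,U)$ and $\pi_L(x,U)$ equal $M(1+O_\theta(K^{-2}))$.

The argument for $\pi_L$, with $I/d$ in place of $a_\ell$, shows that $\pi^{p_o}_L(x,U)$ is also comparable to $(t/L)^{d-1}$. ∎

## References

- [ArL] S. Armstrong and J. Lin, Optimal quantitative estimates in stochastic homogenization for elliptic equations in nondivergence form, *Arch. Ration. Mech. Anal.* 225 (2017); arXiv:1602.03813.
- [AvL] M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, *Comm. Pure Appl. Math.* 40 (1987), 803–847.
- [Ba] E. Baur, Long-time behavior of random walks in random environment, arXiv:1309.3419 (2013).
- [BB] E. Baur and E. Bolthausen, Exit laws from large balls of (an)isotropic random walks in random environment, *Ann. Probab.* 43 (2015), 2859–2948; arXiv:1309.3169.
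- [BK] J. Bricmont and A. Kupiainen, Random walks in asymmetric random environments, *Comm. Math. Phys.* 142 (1991), 345–420.
- [Bu] D. L. Burkholder, Distribution function inequalities for martingales, *Ann. Probab.* 1 (1973), 19–42.
- [BZ] E. Bolthausen and O. Zeitouni, Multiscale analysis of exit distributions for random walks in random environments, *Probab. Theory Related Fields* 138 (2007), 581–645.
- [F] B. Fehrman, Exit laws of isotropic diffusions in random environment from large domains, arXiv:1601.06317 (2016).
- [GO] A. Gloria and F. Otto, An optimal variance estimate in stochastic homogenization of discrete elliptic equations, *Ann. Probab.* 39 (2011), 779–856.
- [GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [LL] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
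- [M] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics, 1989*, Cambridge University Press, 148–188.
- [S] A.-S. Sznitman, On new examples of ballistic random walks in random environment, *Ann. Probab.* 31 (2003), 285–322.
- [SZ] A.-S. Sznitman and O. Zeitouni, An invariance principle for isotropic diffusions in random environment, *Invent. Math.* 164 (2006), 455–567.
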